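\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amssymb,mathtools,booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cl}{cl}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\title{On bases of matroids labelled by abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 05B35, 11P70}
\keywords{Matroid base, proximity, Schrijver--Seymour conjecture, Kneser's theorem}

\begin{document}

\begin{abstract}
Let $M$ be a matroid whose elements are labelled by a finite abelian group $G$, and let $W(M)$ be the set of label sums of its bases. Schrijver and Seymour conjectured a lower bound $m(M)$ for $|W(M)|$ which extends Kneser's theorem. We study this problem and a related proximity problem, and prove the following for arbitrary matroids.
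\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item The Multi-Labeled Proximity Conjecture of Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi is true, even for bases of minimum cost.
\item If $p$ is the least prime dividing $|G|$, then
\[
|W(M)|\geq\frac{p^2-p}{p^2-p+1}\,m(M)\geq\frac23\,m(M).
\]
\item The inequality $|W(M)|\geq m(M)$ holds unless, modulo its stabilizer, $W(M)$ contains two cosets of a subgroup of composite order.
\end{enumerate}
Thus the proximity conjecture is settled, and the Schrijver--Seymour conjecture holds up to a factor $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of positive rank on a finite set $E$, with rank function $r$. Let $G$ be a nontrivial finite abelian group and $\psi:E\to G$ a labelling. The weight of $X\subseteq E$ is $\psi(X)=\sum_{x\in X}\psi(x)$. For $Q\subseteq G$ put $E_Q=\psi^{-1}(Q)$, and let
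\[
W(M)=\{\psi(B):B\text{ is a base of }M\}.
\]
With $H$ denoting the stabilizer of $W(M)$ in $G$, define
\begin{equation}\label{eq:m}
m(M)=|H|\Bigl(\sum_{Q\in G/H}r(E_Q)-r(E)+1\Bigr).
\end{equation}
Schrijver and Seymour \cite{SS} posed the following conjecture in 1990. The formulation with a nontrivial stabilizer is taken from \cite{DGM}.

\begin{conjecture}\label{conj:SS}
Every labelled matroid satisfies $|W(M)|\geq m(M)$.
\end{conjecture}

For a direct sum of matroids of rank one, this is Kneser's theorem. Schrijver and Seymour proved it for groups of prime order. DeVos, Goddyn, and Mohar \cite{DGM} proved it for parallel extensions of uniform matroids, for cyclic groups of prime power order, and for groups whose order is a product of two primes.

Liu and Xu \cite{LX} connected Conjecture~\ref{conj:SS} with proximity. The question is how many elements of a given base must be exchanged to reach a base whose weight meets a given condition. H\"orsch, Imolay, Mizutani, Oki, and Schwarcz \cite{HIMOS} conjectured that $k$ exchanges suffice when $k$ weights are forbidden. For one labelling, a proximity theorem with costs has recently been proved by Liu, Oki, and Xu \cite{LOX}, without Conjecture~\ref{conj:SS}.

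Suppose now that we are given $k\geq1$ labellings $\psi_j:E\to\Gamma_j$ by arbitrary abelian groups, and elements $\gamma_j\in\Gamma_j$. Call a base $B$ \emph{admissible} if $\psi_j(B)\neq\gamma_j$ for $1\leq j\leq k$. Garamv\"olgyi, Mizutani, Oki, Schwarcz, and Yamaguchi \cite{GMOSY} proposed the following Multi-Labeled Proximity Conjecture.

\begin{conjecture}\label{conj:multi}
There is a computable function $d$ with the following property. If a matroid with $k$ labellings has an admissible base, then for every base $A$ it has an admissible base $B$ with $|A\setminus B|\leq d(k)$.
\end{conjecture}

In the product of the groups $\Gamma_j$, the forbidden set is a union of $k$ cosets and may be infinite. A bound in terms of the number of forbidden weights therefore does not apply. It is shown in \cite{GMOSY} that one must have $d(k)\geq2^k-1$. Table~\ref{tab:known} lists the earlier cases of the two conjectures.

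\begin{table}[htbp]
\caption{Earlier cases of Conjectures~\ref{conj:SS} and~\ref{conj:multi}.}\label{tab:known}
\small
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
Conjecture & Restriction & Reference\\
\midrule
\ref{conj:SS} & $|G|$ prime & \cite{SS}\\
\ref{conj:SS} & $G$ cyclic of prime power order, or $|G|$ a product of two primes & \cite{DGM}\\
\ref{conj:SS} & $M$ a parallel extension of a uniform matroid & \cite{DGM}\\
\ref{conj:multi} & $k\leq2$ & \cite{GMOSY}\\
\ref{conj:multi} & $M$ sparse paving, or subsequence-interchangeably base orderable & \cite{GMOSY}\\
\ref{conj:multi} & $M$ representable over a fixed finite field & \cite{GMOSY}\\
\bottomrule
\end{tabularx}
\end{table}

We prove Conjecture~\ref{conj:multi} in a stronger form which allows costs. The conjecture itself is the case $c=0$.

\begin{theorem}\label{thm:multi}
Let $M$ be a matroid with $k$ labellings and an admissible base, and let $c:E\to\mathbb R$. For every base $A$ of minimum cost there is an admissible base $B$, of least cost among the admissible bases, such that
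\[
|A\setminus B|\leq2^k(k4^k)^k.
\]
\end{theorem}

In particular, for fixed $k$, a cheapest admissible base can be found with polynomially many independence queries and group operations.

Our second theorem gives Conjecture~\ref{conj:SS} up to an absolute constant, with no restriction on the matroid or the group. We know of no earlier bound of this kind.

\begin{theorem}\label{thm:factor}
Let $p$ be the least prime dividing $|G|$. Then
\[
|W(M)|\geq\frac{p^2-p}{p^2-p+1}\,m(M).
\]
\end{theorem}

The factor is at least $2/3$, it is at least $6/7$ for groups of odd order, and it tends to $1$ as $p$ grows. The loss comes only from cosets contained in $W(M)$, as the next result shows.

\begin{theorem}\label{thm:exact}
Let $H$ be the stabilizer of $W(M)$. Suppose that $W(M)$ contains at most one coset of each subgroup $K\geq H$ for which $[K:H]$ is composite. Then $|W(M)|\geq m(M)$.
\end{theorem}

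The hypothesis is automatic if $[G:H]$ is a product of two primes, if $[G:H]=8$, or if $|W(M)|<2p^2|H|$. We do not prove Conjecture~\ref{conj:SS} in full. Theorem~\ref{thm:factor} does, however, give a covering criterion for every group.

\begin{corollary}\label{cor:cover}
If
\[
\sum_{Q\in G/H}r(E_Q)\geq r(E)+\tfrac32[G:H]-1
\]
for every proper subgroup $H<G$, then $W(M)=G$.
\end{corollary}

The method has some resemblance to the work of Gao and Zhang \cite{GZ} on additive bases. They divide a sequence into blocks, in which terms from one subgroup are combined with a few terms that control the quotient. They then add the excesses of the blocks by Kneser's theorem.

For Theorem~\ref{thm:multi}, a few exchanges control a quotient, and a further exchange is varied inside one coset. For Theorems~\ref{thm:factor} and~\ref{thm:exact} we measure the excess relative to a subgroup. In \cite{GZ} a trivial stabilizer passes to every subsequence, but it need not survive when a matroid is split into blocks. We handle this by keeping one distinguished element in reserve throughout the induction.

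Section~2 collects the tools we need, and Section~3 contains the proof of Theorem~\ref{thm:multi}. The splitting of a matroid into blocks is described in Section~4. Section~5 treats subgroups of prime order, and Section~6 completes the remaining proofs.

\section{Preliminaries}

Our matroid notation follows \cite{Oxley}. For $X\subseteq G$, let $\st(X)$ be the stabilizer of $X$. We call $X$ \emph{$H$-periodic} if $H\leq\st(X)$. Let $X/H$ be the set of $H$-cosets which meet $X$, and let $f_H(X)$ be the number of $H$-cosets contained in $X$. Put
\[
e_H(X)=|X|-|X/H|,\qquad \phi_H(X)=|X|-f_H(X).
\]
A coset containing $s$ elements of $X$ contributes $\max\{s-1,0\}$ to $e_H(X)$ and $\min\{s,|H|-1\}$ to $\phi_H(X)$. Hence both functions are nondecreasing in $X$, and
\begin{equation}\label{eq:dual}
\phi_H(X)+e_H(G\setminus X)=|G|-[G:H].
\end{equation}

\begin{theorem}[Kneser \cite{Kneser}; see also \cite{Nathanson}]\label{thm:Kneser}
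If $X_1,\ldots,X_t\subseteq G$ are nonempty and $J=\st(X_1+\cdots+X_t)$, then
\[
|X_1+\cdots+X_t|\geq\sum_{i=1}^t|X_i+J|-(t-1)|J|.
\]
\end{theorem}

\begin{lemma}\label{lem:sum}
In the setting of Theorem~\ref{thm:Kneser}, let $H\leq G$ satisfy $H\cap J=\{0\}$. Then
\[
|X_1+\cdots+X_t|\geq|X_1|+\sum_{i=2}^te_H(X_i).
\]
\end{lemma}

\begin{proof}
The set $X_i+J$ meets at least $|J|$ cosets of $H$. Therefore
\[
|X_i+J|-|J|\geq e_H(X_i+J)\geq e_H(X_i),
\]
and Theorem~\ref{thm:Kneser} gives the result.
\end{proof}

For a subgroup of prime order, Dyson's transform (see \cite{Nathanson}) gives more.

\begin{lemma}\label{lem:dyson}
Let $K\leq G$ have prime order, and let $X,Y\subseteq G$ be nonempty. If $X+Y$ is not $K$-periodic, then
\begin{enumerate}
\item $e_K(X+Y)\geq e_K(X)+e_K(Y)$;
\item $\phi_K(X+Y)\geq\phi_K(X)+e_K(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After translating $X$ and $Y$, we have $0\in X\cap Y$ and $K\not\subseteq X+Y$. We prove (i) for such pairs by induction on $|Y|$.

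If $X+Y=X$, then $X$ contains $\langle Y\rangle$. Thus $\langle Y\rangle\cap K=\{0\}$, so $e_K(Y)=0$ and (i) holds. Otherwise choose $x\in X$ with $x+Y\not\subseteq X$, and put
\[
X'=X\cup(x+Y),\qquad Y'=Y\cap(X-x).
\]
Then $0\in X'\cap Y'$, $X'+Y'\subseteq X+Y$, and $|Y'|<|Y|$. Moreover,
\[
|X'|+|Y'|=|X|+|Y|,\qquad |X'/K|+|Y'/K|\leq|X/K|+|Y/K|.
\]
By induction, $e_K(X+Y)\geq e_K(X')+e_K(Y')\geq e_K(X)+e_K(Y)$.

For (ii), let $Z=G\setminus(X+Y)$, so that $Z-Y\subseteq G\setminus X$. If $Z-Y$ were $K$-periodic, then $Z+K$ would be disjoint from $X+Y$, and $X+Y$ would be $K$-periodic. Hence (i) applies to $Z$ and $-Y$ and gives $e_K(G\setminus X)\geq e_K(Z)+e_K(Y)$. By \eqref{eq:dual}, this is (ii).
\end{proof}

The next lemma uses a product of characters, a device familiar from covering systems; see for instance \cite{Sun}.

\begin{lemma}\label{lem:cube}
Let $\Gamma_1,\ldots,\Gamma_k$ be abelian groups, where $k\geq0$, and let $0\neq\delta_j\in\Gamma_j$. Every sequence of $n\geq2^k$ elements of $\Gamma_1\times\cdots\times\Gamma_k$ has a nonempty subsequence whose sum has $j$th coordinate different from $\delta_j$ for all $j$.
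\end{lemma}

\begin{proof}
Choose homomorphisms $\chi_j:\Gamma_j\to\mathbb C^\times$ with $\chi_j(\delta_j)\neq1$, and regard them as functions on the product. Let $s_0=0,s_1,\ldots,s_n$ be the partial sums of the sequence, and put
\[
P_{uv}=\prod_{j=1}^k\bigl(\chi_j(s_v)\chi_j(s_u)^{-1}-\chi_j(\delta_j)\bigr)\qquad(0\leq u,v\leq n).
\]
Expanding the product writes $P$ as a sum of $2^k$ matrices of rank one. Its diagonal entries are nonzero. If the lemma failed, then $P_{uv}=0$ for all $u<v$, and $P$ would have rank $n+1>2^k$.
\end{proof}

Finally, we recall some standard properties of bases of minimum cost.

\begin{lemma}\label{lem:greedy}
Let $A$ be a base of minimum cost for $c:E\to\mathbb R$, and let $X\subseteq E$.
\begin{enumerate}
\item Every element of cost at most $t$ is spanned by $\{a\in A:c(a)\leq t\}$.
\item No element of $A$ is the unique most expensive element of a circuit.
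\item Some minimum-cost base of $M|X$ contains $A\cap X$.
\item Some minimum-cost base of $M/X$ is contained in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $E$ by cost, breaking ties in favour of $A$. The greedy algorithm then returns $A$, so $A$ consists of the elements not spanned by their predecessors. This gives (i) and (ii). Running the algorithm in the same order on $M|X$ and $M/X$ gives (iii) and (iv).
\end{proof}

\section{Proof of Theorem~\ref{thm:multi}}

In this section $M$ carries $k$ labellings and a cost function. Whenever an independent set $C$ is contracted, $\gamma_j$ is replaced by $\gamma_j-\psi_j(C)$. Call a pair of bases $(A,B)$ \emph{critical} if
\begin{enumerate}
\item $A$ and $B$ partition $E$, and $A$ has minimum cost;
\item $B$ is admissible, and no other admissible base has cost at most $c(B)$.
\end{enumerate}
The reduction to two disjoint bases goes back to Liu and Xu \cite{LX}.

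\begin{lemma}\label{lem:minor}
If $(A,B)$ is critical and $A'\subseteq A$, then some minor of $M$ has a critical pair of the form $(A',B')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy}(iii), $M|(A'\cup B)$ has a minimum-cost base $A'\cup C$ with $C\subseteq B$. Contract $C$ in this restriction and take $B'=B\setminus C$.
\end{proof}

\begin{lemma}\label{lem:critical}
Put $N=2^k$ and $R_u=N(kN^2)^u$. If $(A,B)$ is critical and at most $u$ of the labellings are nonconstant on $A$, then $|A|\leq R_u$.
\end{lemma}

\begin{proof}
We use induction on $u$. Put $\Delta=0$ if $u=0$, and $\Delta=kNR_{u-1}$ otherwise. Let $\delta_j=\gamma_j-\psi_j(B)\neq0$. For $b\in B$, define
\[
D_b=\{a\in A:B-b+a\text{ is a base and }c(a)\leq c(b)\},
\]
and let $C=\{b\in B:|D_b|>\Delta\}$.

We first show that $|C|<N$. Suppose not. Let $J$ be the set of indices $j$ for which $\psi_j$ has a constant value $\alpha_j$ on $A$. Apply Lemma~\ref{lem:cube} to the vectors $(\alpha_j-\psi_j(b))_{j\in J}$ for $N$ elements $b\in C$. We obtain $T=\{b_1,\ldots,b_s\}\subseteq C$, with $1\leq s\leq N$, such that
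\begin{equation}\label{eq:steer}
\psi_j\bigl((B\setminus T)\cup I\bigr)\neq\gamma_j
\quad\text{whenever }j\in J,\ I\subseteq A,\ |I|=s.
\end{equation}
Number $T$ so that $c(b_1)\leq\cdots\leq c(b_s)$, and let $M'=M/(B\setminus T)$. In $M'$ the elements $b_1,\ldots,b_i$ are independent. By Lemma~\ref{lem:greedy}(i), they are spanned by the elements of $A$ of cost at most $c(b_i)$. Choosing elements one at a time, we obtain a base $I=\{a_1,\ldots,a_s\}\subseteq A$ of $M'$ with $c(a_i)\leq c(b_i)$ for all $i$.

Let $a\in D_{b_1}$. Since $a$ is not a loop of $M'$, there is an index $i$ for which
\[
(B\setminus T)\cup(I-a_i+a)
\]
is a base of $M$; if $a\in I$, take $a_i=a$. This base differs from $B$, and its cost is at most $c(B)$ because $c(a)\leq c(b_1)\leq c(b_i)$. It is therefore not admissible, so its $\psi_j$-weight is $\gamma_j$ for some $j$. By \eqref{eq:steer}, $j\notin J$.

For $u=0$ this is already impossible, as $D_{b_1}\neq\emptyset$. For $u\geq1$, more than $\Delta/(kN)=R_{u-1}$ elements of $D_{b_1}$ give the same pair $(i,j)$. They form a set $A'$ on which $\psi_j$ is constant, so at most $u-1$ labellings are nonconstant on $A'$. By Lemma~\ref{lem:minor}, this contradicts the induction hypothesis. Hence $|C|<N$.

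Next, let $A''\subseteq A$ be a minimum-cost base of $M/C$, and order $B\setminus C$ by nondecreasing cost. For $a\in A''$, consider its fundamental circuit with respect to the base $B\setminus C$ of $M/C$. Let $\beta(a)$ be the last element of $B\setminus C$ in this circuit. Lemma~\ref{lem:greedy}(ii) gives $a\in D_{\beta(a)}$. Thus $\beta$ takes each value at most $\Delta$ times.

Suppose that $\beta$ takes $N$ different values $y_1,\ldots,y_N$, listed in increasing order, and choose $x_i\in A''$ with $\beta(x_i)=y_i$. For $S\subseteq\{1,\ldots,N\}$, put
\[
B_S=\bigl(B\setminus\{y_i:i\in S\}\bigr)\cup\{x_i:i\in S\}.
\]
The element $y_i$ is spanned by $C$, $x_i$, and its predecessors in $B\setminus C$. By induction on $i$, the set $B_S$ spans every $y_i$, so it is a base. Also $c(B_S)\leq c(B)$. Lemma~\ref{lem:cube}, applied to the vectors $(\psi_j(x_i)-\psi_j(y_i))_{j\leq k}$, gives a nonempty $S$ for which $B_S$ is admissible. This contradicts criticality.

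It follows that $|A''|\leq(N-1)\Delta$, and so
\[
|A|=|A''|+|C|\leq(N-1)(\Delta+1).
\]
For $u=0$ this is less than $R_0$. For $u\geq1$ it is at most $N\Delta=R_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Among the admissible bases of least cost, choose $B$ with $|A\setminus B|$ minimal. Any other base which contains $A\cap B$ and lies in $A\cup B$ is closer to $A$. Hence $(A\setminus B,B\setminus A)$ is a critical pair in $(M|(A\cup B))/(A\cap B)$. Lemma~\ref{lem:critical} gives $|A\setminus B|\leq R_k=2^k(k4^k)^k$.
\end{proof}

\section{A splitting argument}

We return to one finite group $G$. For the induction we allow each element $x$ to carry a nonempty set of labels $\lambda(x)\subseteq G$. Put
\[
E_Q=\{x:\lambda(x)\cap Q\neq\emptyset\},\qquad E_g=E_{\{g\}},\qquad
W(M)=\bigcup_{B\text{ a base}}\ \sum_{x\in B}\lambda(x).
\]
For $H\leq G$, the \emph{excess} of $M$ relative to $H$ is
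\[
e_H(M)=\sum_{g\in G}r(E_g)-\sum_{Q\in G/H}r(E_Q).
\]
For a nonloop $x$, let
\[
L_x=\{g\in G:x\in\cl(E_g)\}\supseteq\lambda(x).
\]
Say that a coset $Q$ of $H$ \emph{spans} $x$ if $x\in\cl(E_Q)$. Every coset which meets $L_x$ spans $x$. Let $a_H(M,x)$ be the number of cosets which span $x$. Among these, let $b_H(M,x)$ count those not contained in $L_x$, and let $t_H(M,x)$ count those disjoint from $L_x$. Then
\begin{equation}\label{eq:abt}
t_H(M,x)=a_H(M,x)-|L_x/H|,\qquad t_H(M,x)\leq b_H(M,x).
\end{equation}
The quantity to be estimated is
\[
\mu_H(M)=e_H(M)+\max_z a_H(M,z),
\]
where $z$ runs over the nonloops. In particular,
\begin{equation}\label{eq:muG}
\mu_G(M)=\sum_{g\in G}r(E_g)-r(E)+1.
\end{equation}

Let $K\leq H$, and let $M^K$ be obtained by reducing all labels modulo $K$. The definitions give
\begin{equation}\label{eq:tower}
W(M^K)=W(M)/K,\qquad \mu_H(M)=e_K(M)+\mu_{H/K}(M^K).
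\end{equation}

Call an element \emph{active} if it is neither a loop nor a coloop. Suppose that $M$ has no active element, and that its coloops $x_1,\ldots,x_t$ have label sets $X_1,\ldots,X_t$. Then $L_{x_i}=X_i$, a coset spans $x_i$ exactly when it meets $X_i$, and
\begin{equation}\label{eq:free}
W(M)=X_1+\cdots+X_t,\qquad e_H(M)=\sum_{i=1}^te_H(X_i).
\end{equation}

We reach this case by splitting off one block at a time. For a nonloop $x$, let $M_x$ be the direct sum of $M/x$ and a coloop $x$ with label set $L_x$. If $x$ is active, then $M_x$ has fewer active elements than $M$. Part (i) of the next lemma is essentially the contraction step of Schrijver and Seymour \cite{SS}; see also \cite{DGM}.

\begin{lemma}\label{lem:split}
Let $x$ be a nonloop and let $H\leq G$.
\begin{enumerate}
\item $W(M_x)=L_x+W(M/x)\subseteq W(M)$. If $M$ has an active element, then $W(M)$ is the union of the sets $W(M_y)$ with $y$ active.
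\item $e_H(M_x)=e_H(M)+t_H(M,x)$.
\item $\mu_H(M_x)\geq\mu_H(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a base of $M/x$ and let $g\in L_x$. The hyperplane $\cl(B)$ of $M$ does not contain $x$, so it does not contain $E_g$. Thus $B$ extends to a base of $M$ by an element with label $g$. This proves the inclusion in (i). If $M$ has an active element, then every base contains an active element $y$, and all weights of that base lie in $W(M_y)$.

For $Q\subseteq G$, contracting $x$ lowers the rank of $E_Q$ by one if $x\in\cl(E_Q)$, and otherwise leaves it unchanged. The new coloop raises this rank by one exactly when $Q$ meets $L_x$. For $Q=\{g\}$ the two changes cancel. For a coset of $H$, the rank falls by one if the coset is counted by $t_H(M,x)$, and is otherwise unchanged. This proves (ii).

For (iii), let $z$ attain the maximum in the definition of $\mu_H(M)$. If $z\notin\cl(\{x\})$, then $z$ is a nonloop of $M_x$, and every coset which spans it in $M$ still does so in $M_x$. If $z\in\cl(\{x\})$, then
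\[
a_H(M,z)=a_H(M,x)=t_H(M,x)+a_H(M_x,x).
\]
In both cases (iii) follows from (ii).
\end{proof}

\section{Subgroups of prime order}

For a subgroup of prime order we obtain an estimate in which the full cosets of $W(M)$ are subtracted.

\begin{theorem}\label{thm:prime}
Let $K\leq G$ have prime order, and suppose that $W(M)$ is not $K$-periodic. Then every nonloop $z$ satisfies
\[
e_K(M)+b_K(M,z)\leq|W(M)|-f_K(W(M)).
\]
\end{theorem}

\begin{proof}
The right side is $\phi_K(W(M))$. We use induction on the number of active elements.

If there are none, use \eqref{eq:free} with $z=x_1$. The left side equals $\phi_K(X_1)+\sum_{i\geq2}e_K(X_i)$. None of the partial sums $X_1+\cdots+X_i$ is $K$-periodic, so repeated use of Lemma~\ref{lem:dyson}(ii) gives the result.

Now suppose that there is an active element. Since $\phi_K$ is nondecreasing, it suffices to find an active $x$ such that $W(M_x)$ is not $K$-periodic, $z$ is a nonloop of $M_x$, and
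\begin{equation}\label{eq:step}
b_K(M,z)\leq b_K(M_x,z)+t_K(M,x).
\end{equation}
The result then follows from Lemma~\ref{lem:split}(ii) and the induction hypothesis for $M_x$. By Lemma~\ref{lem:split}(i), there is always an active $x$ for which $W(M_x)$ is not $K$-periodic.

If $z$ is a coloop, take any such $x$. Then $b_K(M_x,z)=b_K(M,z)$, and \eqref{eq:step} holds. If $z$ is active and $W(M_z)$ is not $K$-periodic, take $x=z$. Then \eqref{eq:step} holds with equality.

It remains to treat the case where $z$ is active and $W(M_z)$ is $K$-periodic. If $g\in(L_z+K)\setminus L_z$, add $g$ to $\lambda(z)$. This changes neither $W(M)$ nor $W(M_z)$, because $g+W(M/z)\subseteq W(M_z)$. It raises $r(E_g)$ by one and leaves $\cl(E_{g+K})$ unchanged. Thus $e_K(M)$ increases by one, while $b_K(M,z)$ decreases by at most one. Repeating this, we may assume that $L_z$ is $K$-periodic.

Choose an active $x$ for which $W(M_x)$ is not $K$-periodic. Then $L_x$ is not $K$-periodic, so $x$ is neither equal nor parallel to $z$. Hence $z$ is a nonloop of $M_x$.

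Let $Q$ be a coset counted by $b_K(M,z)$. It is disjoint from $L_z$, and it still spans $z$ in $M_x$. If it is not counted by $b_K(M_x,z)$, then
\[
z\in\cl(E_g\cup\{x\})\setminus\cl(E_g)\qquad\text{for every }g\in Q.
\]
It follows that $x\notin\cl(E_g)$ for every $g\in Q$. By the exchange property, $x\in\cl(E_g\cup\{z\})\subseteq\cl(E_Q)$. Thus $Q$ is counted by $t_K(M,x)$, which proves \eqref{eq:step}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:factor} and~\ref{thm:exact}}

Both theorems follow from one inequality. As in \cite{DGM}, the proof passes through a chain of stabilizers.

\begin{theorem}\label{thm:chain}
Put $W=W(M)$, and let $H\leq G$ be nontrivial with $H\cap\st(W)=\{0\}$. There is a chain $\mathcal C$, possibly empty, of proper subgroups of $H$ of composite order such that
\[
\mu_H(M)\leq|W|+\sum_{J\in\mathcal C}\bigl(f_J(W)-1\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $|H|$, for all groups $G$ at once, and then on the number of active elements. If there is no active element, use \eqref{eq:free} with $|X_1/H|$ largest. Lemma~\ref{lem:sum} gives
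\[
\mu_H(M)=|X_1|+\sum_{i\geq2}e_H(X_i)\leq|W|.
\]

Otherwise, by Lemma~\ref{lem:split}(i), there is an active $x$ for which $W'=W(M_x)$ is not $H$-periodic. Put $K=H\cap\st(W')<H$. If $K=\{0\}$, apply the induction hypothesis to $M_x$. This suffices, since $\mu_H(M)\leq\mu_H(M_x)$ and $W'\subseteq W$.

Suppose that $K\neq\{0\}$. Lemma~\ref{lem:split}(ii), (iii) and \eqref{eq:tower} give
\begin{equation}\label{eq:two}
\mu_H(M)\leq e_K(M)+t_K(M,x)+\mu_{H/K}\bigl((M_x)^K\bigr).
\end{equation}
The stabilizer of $W'/K$ meets $H/K$ trivially. Also $|W'/K|\leq f_K(W)$, and $f_{J/K}(W'/K)\leq f_J(W)$ for $J\geq K$. The induction hypothesis for $H/K$ therefore gives a chain $\mathcal C_1$ of subgroups strictly between $K$ and $H$ with
\begin{equation}\label{eq:upper}
\mu_{H/K}\bigl((M_x)^K\bigr)\leq f_K(W)+\sum_{J\in\mathcal C_1}\bigl(f_J(W)-1\bigr).
\end{equation}

The first two terms on the right of \eqref{eq:two} are estimated in the original matroid, where $K\cap\st(W)=\{0\}$. If $|K|$ is prime, then \eqref{eq:abt} and Theorem~\ref{thm:prime} give
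\[
e_K(M)+t_K(M,x)\leq|W|-f_K(W).
\]
Adding \eqref{eq:upper} proves the theorem with $\mathcal C=\mathcal C_1$.

If $|K|$ is composite, use \eqref{eq:abt} and the induction hypothesis for $K$. We obtain a chain $\mathcal C_0$ of proper subgroups of $K$, of composite order, with
\[
e_K(M)+t_K(M,x)\leq\mu_K(M)-1\leq|W|-1+\sum_{J\in\mathcal C_0}\bigl(f_J(W)-1\bigr).
\]
Adding \eqref{eq:upper} proves the theorem with $\mathcal C=\mathcal C_0\cup\{K\}\cup\mathcal C_1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:factor} and~\ref{thm:exact}]
Let $H=\st(W(M))$. If $H=G$, then $|W(M)|=|G|=m(M)$. Otherwise reduce the labels modulo $H$. This divides both $|W(M)|$ and $m(M)$ by $|H|$, and every prime divisor of the new group order is at least $p$. We may thus assume that $W=W(M)$ has trivial stabilizer.

Apply Theorem~\ref{thm:chain} with the whole group $G$ as the subgroup. By \eqref{eq:m} and \eqref{eq:muG},
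\[
m(M)\leq|W|+\sum_{J\in\mathcal C}\bigl(f_J(W)-1\bigr).
\]
Under the hypothesis of Theorem~\ref{thm:exact}, no term of the sum is positive, so $m(M)\leq|W|$.

In general, the $i$th smallest member of $\mathcal C$ has order at least $p^{i+1}$, and $f_J(W)\leq|W|/|J|$. Therefore
\[
m(M)\leq|W|\Bigl(1+\sum_{i\geq2}p^{-i}\Bigr)=\frac{p^2-p+1}{p^2-p}\,|W|,
\]
which is Theorem~\ref{thm:factor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
If $W(M)\neq G$, then its stabilizer is a proper subgroup. The hypothesis gives $m(M)\geq\frac32|G|$, so $|W(M)|\geq|G|$ by Theorem~\ref{thm:factor}, a contradiction.
\end{proof}

The error terms in Theorem~\ref{thm:chain} arise only in the last step of its proof. Conjecture~\ref{conj:SS} would follow if Theorem~\ref{thm:prime} held for every nontrivial subgroup $K$ with $K\cap\st(W(M))=\{0\}$. We have not been able to prove this extension.

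\end{document}
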